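\documentclass[12pt, reqno]{amsart}
\usepackage{a4,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Theorem}

\def\ad{{\rm ad}}
\def\Ad{{\rm Ad}}
\def\a{{\mathfrak{a}}}
\def\p{{\mathfrak{p}}}
\def\k{{\mathfrak{k}}}
\def\g{{\mathfrak{g}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Orb{{\mathcal{O}}}

\begin{document}

\title[The adapted hyper-K\"ahler structure: a short proof]{The adapted hyper-K\"ahler structure on the crown domain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Xi$ be the crown domain of an irreducible Hermitian symmetric space $G/K$ of non-compact type. A theorem of Geatti and Iannuzzi states that $\Xi$ carries exactly one $G$-invariant adapted hyper-K\"ahler structure, and describes it together with its potentials. We give a short proof by regarding $\Xi$ as an open subset of a complex adjoint orbit. Uniqueness is proved in every rank: the moment maps of any adapted structure trace out circles in the orbit, and these circles can be determined algebraically.
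\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler structure on a manifold is given by a Riemannian metric $\gamma$ and orthogonal complex structures $I$, $J$ and $K=IJ=-JI$ for which the forms
$$\omega_I=\gamma(I\,\cdot\,,\,\cdot\,),\qquad \omega_J=\gamma(J\,\cdot\,,\,\cdot\,),\qquad \omega_K=\gamma(K\,\cdot\,,\,\cdot\,)$$
are closed. The form $\omega_I-i\omega_K$ is then complex bilinear with respect to $J$. A function $\rho$ is a potential of $\omega_J$ if $\omega_J=2i\partial\bar\partial_J\rho=-dd^c_J\rho$, where $d^c_J\rho:=d\rho\circ J$. Potentials of $\omega_I$ are defined in the same way.

Explicit invariant hyper-K\"ahler metrics attached to Hermitian symmetric spaces were found by O. Biquard and P. Gauduchon, on cotangent bundles in \cite{BiGa97} and on complex adjoint orbits in \cite{BiGa96}. The two models are compared in \cite{BiGa98} (see also \cite{DaSz97}, \cite{Tum09}, \cite{Bre21}). For the compact type, the metric on the orbit is known to be unique (see the introduction of \cite{Tum09}), and invariant structures on domains in the cotangent bundle were classified by I. V. Mykytyuk \cite{Myk03}.

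Let now $G/K$ be irreducible and of non-compact type, with Cartan decomposition $\g=\k\oplus\p$. Fix a maximal abelian subspace $\a$ of $\p$, with restricted root system $\Sigma$. The crown domain of D. N. Akhiezer and S. G. Gindikin \cite{AkGi90} is the connected open subset
$$\textstyle \Xi=G\exp (i\Omega)K^\C/K^\C,\qquad \Omega=\{H\in\a\,:\,|\alpha(H)|<\frac\pi2\ \hbox{ for all }\alpha\in\Sigma\},$$
of $G^\C/K^\C$. The complex structure it inherits is the adapted complex structure $J_{ad}$ (cf. \cite{BHH03}). We refer to $\exp (i\Omega)K^\C/K^\C$ as the slice.

Write $B$ for the Killing form of $\g^\C$ and $(I_0,\omega_0)$ for the invariant K\"ahler structure of $G/K$, so that $\omega_0=B(I_0\,\cdot\,,\,\cdot\,)$ on $\p$. Operators on $\p$ are extended $\C$-linearly to $\p^\C$, and a bar denotes conjugation with respect to $\p$. The vector field induced on $G^\C/K^\C$ by $Z\in\g^\C$ is denoted by $\widetilde Z$. Let $A_1,\dots,A_r$ be the standard orthogonal basis of $\a$, recalled in Section \ref{PREL}, and let $C$ be the common value of the $B(A_j,A_j)$. Throughout the paper
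$$\textstyle H=\sum_jt_jA_j\in\Omega,\qquad a=\exp iH,\qquad \Psi(H)=\frac12\sum_j\sin(2t_j)A_j .$$
A hyper-K\"ahler structure on $\Xi$ is called {\it adapted} if $J=J_{ad}$ and $(I,\omega_I)$ restricts to $(I_0,\omega_0)$ on $G/K$. Our purpose is to give a simple proof of the main result of L. Geatti and A. Iannuzzi in \cite{GeIa17}.

\begin{mainthm}
The crown domain $\Xi$ of an irreducible non-compact Hermitian symmetric space $G/K$ carries one and only one $G$-invariant adapted hyper-K\"ahler structure. It has the following properties.

\smallskip\noindent
{\bf (a)} The form $\omega_I-i\omega_K$ is the restriction of the $G^\C$-invariant holomorphic symplectic form on $G^\C/K^\C$ which equals $B(I_0\,\cdot\,,\,\cdot\,)$ on $\p^\C\cong T_{eK^\C}G^\C/K^\C$.

\smallskip\noindent
{\bf (b)} At a point $z=aK^\C$ of the slice, $I\widetilde Z_z=\widetilde{\overline{I_0Z}}_z$ for all $Z\in\p^\C$.

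\smallskip\noindent
{\bf (c)} Define $p:\Xi\to G/K$ by $p(gaK^\C)=gK$, and set
$$\textstyle\rho_I(gaK^\C):=-\frac C4\sum_jf_I(2t_j),$$
where $f_I$ is a real function on $(-\frac\pi2,\frac\pi2)$ with $\tan x\,f_I'(x)=\cos x-1$. If $\rho_0$ is a potential of $\omega_0$, then $\rho_0\circ p+\rho_I$ is a potential of $\omega_I$.

\smallskip\noindent
{\bf (d)} The $G$-invariant function
$$\textstyle\rho_J(gaK^\C):=-\frac C4\sum_j\cos (2t_j)$$
is a potential of $\omega_J$. The associated moment map, defined by $\mu_J(z)(U)=d^c_J\rho_J(\widetilde U_z)$ for $U\in\g$, is
$$\mu_J(gaK^\C)(U)=B(\Ad_{g^{-1}}U,\Psi(H)).$$
\end{mainthm}

In \cite{GeIa17}, existence is obtained from the differential of a map of A. S. Dancer and R. Sz\H{o}ke, computed on each restricted root space, and part (c) from a case analysis over pairs of roots. For uniqueness, an argument based on the Cauchy--Kowalevski theorem is outlined. It is carried out for $G=SL_2(\R)$, by deriving and solving three differential equations.

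Here we realize $G^\C/K^\C$ as an adjoint orbit $\Orb$ and work with the real and imaginary parts $u,v:\Xi\to\g$ of the inclusion $\Xi\subset\g^\C$. No decomposition of $\p$ into root spaces is needed.

For existence we follow an idea of Biquard and Gauduchon in the compact case (\cite{BiGa96}, see also \cite{Tum09}). The potential is obtained by pairing a point of $\Orb$ with its projection to the real orbit, and one computes in the frame $\widetilde Z$, $Z\in\p^\C$. In the compact case this rests on Mostow's decomposition and on a distance minimizing property of the projection. We replace both by the remark that $\ad_u$ is invertible on $\p$ along the slice, because it represents the symplectic form of $\Orb$. This yields the differential of $p$ and the positivity of the metric.

The main new step is the proof of uniqueness. For any adapted structure, $G/K$ is totally real for all the complex structures $\cos s\,J+\sin s\,K$. By the identity principle, the circle $u+i(\cos s\,v+\sin s\,\mu_J)$ lies in $\Orb$. Its tangent at $s=0$ shows that $\mu_J$ maps the slice into $\a$, and its point $s=\frac\pi2$ then gives $\mu_J$ up to signs, which are fixed by positivity. This circle comes from the equator of a twistor line. The description of twistor lines as curves in adjoint orbits is well known (\cite{Bur86}, \cite{San97}, \cite{Bie00}), but no twistor theory is used below. Finally, part (c) is reduced to a single identity between $1$-forms. As in \cite{GeIa17}, integrability is deduced from Hitchin's lemma, and $\omega_I-i\omega_K$ is determined by analytic continuation.

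The paper has five further sections. Section \ref{PREL} lists the classical facts we use. Section \ref{PROJ} deals with the frame and the projection $p$. In Section \ref{STRUCTURE} we construct the structure and prove (a), (b) and (d). Uniqueness is proved in Section \ref{PROOF}, and part (c) in Section \ref{OMEGAI}.

\section{Preliminaries}
\label{PREL}

The elements of $\g$ fixed by $K$ are the multiples of a central element $Z_0\in\k$, normalized by $I_0=\ad_{Z_0}|_\p$. The operator $I_0$ is skew and orthogonal for $B$, it commutes with $\ad\,\k$, and $[I_0X,I_0Y]=[X,Y]$ for $X,Y\in\p$.

Let $\lambda_1,\dots,\lambda_r$ be the long positive restricted roots. The basis $A_1,\dots,A_r$ is characterized by $\lambda_j(A_k)=2\delta_{jk}$. By Harish-Chandra's construction of strongly orthogonal roots (\cite{Hel78}, Ch.~VIII, \S7, and \cite{Moo64}), there are $P_j\in\p$ and $K_j\in\k$ such that the triples $\{A_j,P_j,K_j\}$ commute with each other and
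\begin{equation}\label{SL2}
\begin{gathered}
{[A_j,P_j]}=2K_j,\qquad [A_j,K_j]=2P_j,\qquad [K_j,P_j]=2A_j,\\
I_0P_j=A_j,\qquad I_0A_j=-P_j.
\end{gathered}
\end{equation}
The $2r$ vectors $A_j,P_j$ are mutually orthogonal, of square length $C$. We abbreviate $c_j:=\cos 2t_j$ and $s_j:=\sin 2t_j$. Since $\lambda_j(H)=2t_j$, one has $c_j>0$ on $\Omega$.

As $Z_0$ is semisimple, its centralizer in $G^\C$ is connected, hence equal to $K^\C$, and its orbit $\Orb:=\Ad_{G^\C}Z_0$ is the zero set of a family of polynomials on $\g^\C$ (see \cite{CoMc93}, Ch.~2). We identify $G^\C/K^\C$ with $\Orb$ and $G/K$ with $\Ad_GZ_0\subset\g$. Then $J=J_{ad}$ is multiplication by $i$, and $\widetilde Z_z=[Z,z]$. The Kirillov--Kostant--Souriau form
$$\omega^\C(\widetilde Z_z,\widetilde W_z):=B(z,[Z,W])$$
is holomorphic, symplectic and $G^\C$-invariant. At $Z_0$ it equals $B(I_0Z,W)$ for $Z,W\in\p^\C$. So it is the form named in (a), and it restricts to $\omega_0$ on $G/K$.

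Define $G$-equivariant maps $u,v:\Xi\to\g$ by $z=u(z)+iv(z)$. From (\ref{SL2}) one has
\begin{equation}\label{ADA}
\Ad_aA_j=A_j,\qquad \Ad_aP_j=c_jP_j+is_jK_j,\qquad \Ad_aK_j=c_jK_j+is_jP_j,
\end{equation}
and $Z_0-\frac12\sum_jK_j$ commutes with $\a$. Hence at the point $z=\Ad_aZ_0$ of the slice
\begin{equation}\label{UV}
\textstyle u=Z_0+\frac12\sum_j(c_j-1)K_j\in\k,\qquad v=\frac12\sum_js_jP_j\in\p,\qquad I_0v=\Psi(H).
\end{equation}

We shall also use three general facts.

\smallskip\noindent
{\it Hitchin's lemma} (\cite{Hit87}, Lemma 6.8). If $I$, $J$ and $K=IJ=-JI$ are orthogonal almost complex structures on a Riemannian manifold and $\omega_I,\omega_J,\omega_K$ are closed, then $I,J,K$ are integrable.

\smallskip\noindent
{\it Moment maps} (\cite{GuSt84}, \S26). Since $G$ is semisimple, a $G$-invariant symplectic form $\omega$ has a moment map, i.e. an equivariant map $\mu$ to $\g\cong\g^*$ with $dB(\mu,U)=\omega(\widetilde U,\,\cdot\,)$ for all $U\in\g$. By equivariance, $\omega(\widetilde U,\widetilde V)=B(\mu,[U,V])$.

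\smallskip\noindent
{\it The identity principle.} Let $N$ be a non-empty smooth submanifold of a connected complex manifold $(M,J)$, with $TN+JTN=TM$ along $N$. A holomorphic function which vanishes on $N$ is zero. Indeed its differential, being complex linear, vanishes along $N$, and by induction so do all its derivatives.

\section{The projection onto $G/K$}
\label{PROJ}

In this section and in the next, $z=\Ad_aZ_0=u+iv$ is a point of the slice, and $Z=X+iY$, $Z'=X'+iY'$ are elements of $\p^\C$, with $X,Y,X',Y'\in\p$. Define an operator on $\p$ by
$$T:=-I_0\circ\ad_u|_\p ,\qquad\hbox{so that}\qquad [u,X]=I_0TX .$$
By (\ref{SL2}) and (\ref{UV}) one has $TA_j=c_jA_j$ and $TP_j=c_jP_j$. The real and imaginary parts of $\widetilde Z_z=[X+iY,u+iv]$ are
\begin{equation}\label{DUV}
du(\widetilde Z_z)=-I_0TX-[Y,v],\qquad dv(\widetilde Z_z)=-I_0TY+[X,v].
\end{equation}
In both formulas the first term lies in $\p$ and the second in $\k$.

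\begin{lem}\label{FRAME}
The map $Z\mapsto\widetilde Z_z$ is an isomorphism of $\p^\C$ onto $T_z\Xi$, and
\begin{equation}\label{KKS}
\omega^\C(\widetilde Z_z,\widetilde {Z'}_z)=B(TI_0Z,Z').
\end{equation}
The operator $T$ commutes with $I_0$ and is symmetric and positive definite.
\end{lem}

\begin{proof}
One has $\widetilde Z_z=\Ad_a[\Ad_{a^{-1}}Z,Z_0]=-\Ad_aI_0\cos(\ad_H)Z$. The eigenvalues of $\ad_H$ lie in $(-\frac\pi2,\frac\pi2)$, so $\cos(\ad_H)$ is invertible and the first claim follows. The skew operators $I_0$ and $\ad_u$ commute, so $T$ is symmetric and commutes with $I_0$. Since $[Z,Z']\in\k^\C$, one has $B(z,[Z,Z'])=B([u,Z],Z')$, which is (\ref{KKS}). As $\omega^\C$ is non-degenerate, $T$ is invertible for every $H$ in the convex set $\Omega$. It is the identity for $H=0$, hence it is always positive definite.
\end{proof}

\begin{lem}\label{DP}
The map $p:\Xi\to G/K\subset\g$ is well defined and smooth, and
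\begin{equation}\label{DPF}
dp(\widetilde Z_z)=\widetilde X_{Z_0}=-I_0X .
\end{equation}
\end{lem}

\begin{proof}
In the global $K$-equivariant chart $\p\to G/K$ given by the exponential map, the vector field induced by $u(z)\in\k$ is the linear field $\ad_u=I_0T$, which is invertible. So $Z_0$ is its only zero, and it is non-degenerate. By equivariance, at every point of $\Xi$ the value of $p$ is the only zero on $G/K$ of the field induced by the value of $u$. Thus $p$ is well defined.

By the implicit function theorem, the field induced by an element $w\in\g$ close to $u(z)$ has a unique zero $\zeta(w)$ close to $Z_0$, which depends smoothly on $w$. So $p=\zeta\circ u$ is smooth near $z$, and everywhere by equivariance. Moreover $\zeta(w)=Z_0$ for $w\in\k$, and $du(\widetilde{iY}_z)\in\k$ by (\ref{DUV}). Hence $dp(\widetilde{iY}_z)=0$. Finally, $dp(\widetilde X_z)=[X,Z_0]$ by equivariance.
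\end{proof}

\section{The hyper-K\"ahler structure}
\label{STRUCTURE}

\begin{prop}\label{EXIST}
The function $\rho_J$ is smooth, and the forms defined by
$$\omega_I-i\omega_K:=\omega^\C,\qquad\omega_J:=-dd^c_J\rho_J$$
belong to a $G$-invariant adapted hyper-K\"ahler structure satisfying {\rm (a)}, {\rm (b)} and {\rm (d)}. The map $p$ is holomorphic with respect to $I$ and $I_0$.
\end{prop}

\begin{proof}
Since $2B(Z_0,K_j)=B(I_0A_j,P_j)=-C$, formula (\ref{UV}) shows that $\rho_J$ differs by a constant from the smooth invariant function $B(u,p)$. By (\ref{DUV}), (\ref{DPF}) and the orthogonality of $\k$ and $\p$,
$$d\rho_J(\widetilde Z_z)=-B([Y,v],Z_0)=-B(v,I_0Y).$$
Replacing $Z$ by $iZ$ gives $d^c_J\rho_J(\widetilde Z_z)=-B(v,I_0X)$. By invariance, on all of $\Xi$ one has
\begin{equation}\label{DC}
d^c_J\rho_J=B(v,dp).
\end{equation}
Differentiating (\ref{DC}), and using (\ref{DUV}) and (\ref{DPF}) again, we find
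\begin{align*}
\omega_J(\widetilde Z_z,\widetilde {Z'}_z)&=B\big(dp(\widetilde Z_z),dv(\widetilde {Z'}_z)\big)-B\big(dv(\widetilde Z_z),dp(\widetilde {Z'}_z)\big)\\
&=B(TX,Y')-B(TY,X').
\end{align*}
So the smooth invariant tensor $\gamma:=\omega_J(\,\cdot\,,J\,\cdot\,)$ is given by
\begin{equation}\label{METRIC}
\gamma(\widetilde Z_z,\widetilde {Z'}_z)=B(TX,X')+B(TY,Y')={\rm Re}\,B(T\overline Z,Z').
\end{equation}
By Lemma \ref{FRAME} it is a Riemannian metric.

Define a smooth invariant endomorphism $I$ of $T\Xi$ by $\omega_I=\gamma(I\,\cdot\,,\,\cdot\,)$. Comparing (\ref{KKS}) with (\ref{METRIC}) gives $I\widetilde Z_z=\widetilde{\overline{I_0Z}}_z$, which is (b). In other words, $I$ and $J$ act by
$$I(X,Y)=(I_0X,-I_0Y),\qquad J(X,Y)=(-Y,X).$$
These are anticommuting almost complex structures, and both are orthogonal for (\ref{METRIC}). For $K:=IJ$ one has
$$\gamma(K\,\cdot\,,\,\cdot\,)=\omega_I(J\,\cdot\,,\,\cdot\,)={\rm Re}\,(i\omega^\C)=\omega_K .$$
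The three forms are closed by definition, so the structure is hyper-K\"ahler by Hitchin's lemma. Property (a) holds by construction. Taking $z=Z_0$ in (a) and (b) shows that the structure is adapted. By (b) and (\ref{DPF}), the map $p$ is holomorphic.

Finally, for $U\in\g$ formula (\ref{DC}) gives $d^c_J\rho_J(\widetilde U)=B(v,[U,p])=B(U,[p,v])$. By (\ref{UV}), the value of $[p,v]$ at $gaK^\C$ is $\Ad_g\Psi(H)$. This proves (d).
\end{proof}

\section{Proof of the theorem}
\label{PROOF}

In the next two lemmas $(\gamma,I,J,K)$ is an {\it arbitrary} $G$-invariant adapted hyper-K\"ahler structure on $\Xi$, and $\mu_I,\mu_J,\mu_K:\Xi\to\g$ are moment maps of its K\"ahler forms.

\begin{lem}\label{CIRCLE}
One has $\mu_I=u$ and $\mu_K=-v$. Moreover, at every point of $\Xi$,
\begin{equation}\label{CIRC}
u+i(\cos s\;v+\sin s\;\mu_J)\in\Orb\qquad\hbox{for all } s\in\R .
\end{equation}
\end{lem}

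\begin{proof}
Let $\omega$ be one of the three forms. The value of its moment map at $Z_0$ is fixed by the isotropy group, so it equals $\kappa Z_0$ for some $\kappa\in\R$. For $X\in\p$ one has, at $Z_0$,
$$\omega(\widetilde X,I\widetilde X)=\kappa B(Z_0,[X,I_0X])=\kappa B(X,X).$$
For $\omega_I$ the left-hand side is $\omega_0(X,I_0X)=B(X,X)$. For $\omega_J$ and $\omega_K$ it vanishes, since $I\widetilde X$ is orthogonal to $J\widetilde X$ and $K\widetilde X$. By equivariance, $\mu_I(z)=z$ and $\mu_J(z)=\mu_K(z)=0$ for all $z\in G/K$.

Set $J_s:=\cos s\,J+\sin s\,K$ and $K_s:=IJ_s=\cos s\,K-\sin s\,J$. Then $(\gamma,I,J_s,K_s)$ is again a hyper-K\"ahler structure, and $\omega_I-i\omega_{K_s}$ is complex bilinear with respect to $J_s$. The map
$$\Phi_s:=\mu_I-i(\cos s\;\mu_K-\sin s\;\mu_J):\ \Xi\to\g^\C$$
satisfies $dB(\Phi_s,U)=(\omega_I-i\omega_{K_s})(\widetilde U,\,\cdot\,)$ for all $U\in\g$. Hence it is $J_s$-holomorphic. Its restriction to $G/K$ is the inclusion.

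The tangent spaces of $G/K$ are $I$-stable, so $J_s=J(\cos s-\sin s\,I)$ maps them onto the same complementary subspaces as $J$ does. The identity principle therefore applies to $G/K$ in $(\Xi,J_s)$. For $s=0$ it gives $\Phi_0(z)=z$ on $\Xi$, that is, $\mu_I=u$ and $\mu_K=-v$. For arbitrary $s$ it gives $Q\circ\Phi_s=0$ for every polynomial $Q$ vanishing on $\Orb$. So $\Phi_s$ takes values in $\Orb$, which is (\ref{CIRC}).
\end{proof}

\begin{lem}\label{MUJ}
At the point $z=\Ad_aZ_0$ of the slice, $\mu_J(z)=\Psi(H)$.
\end{lem}

\begin{proof}
Write $m:=\mu_J(z)$. Differentiating (\ref{CIRC}) at $s=0$ shows that $im$ is tangent to $\Orb$ at $z$. By Lemma \ref{FRAME}, $im=\widetilde Z_z$ for some $Z=X+iY\in\p^\C$. Then (\ref{DUV}) gives
$$X=0,\qquad [Y,v]=0,\qquad m=-TI_0Y .$$
In particular $I_0Y$ commutes with $I_0v=\Psi(H)$. If $\Psi(H)$ is a regular element of $\a$, it follows that $I_0Y\in\a$, and so $m\in\a$. Such $H$ are dense in $\Omega$, because $\Psi$ is a local diffeomorphism. Hence $m=\frac12\sum_jm_jA_j$, for some smooth real functions $m_j$ on $\Omega$.

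Next take $s=\frac\pi2$ in (\ref{CIRC}). The element $w:=u+im$ is conjugate to $Z_0$, so the eigenvalues of $\ad_w^2$ are $0$ and $-1$. By (\ref{SL2}) and (\ref{UV}),
$$[w,P_j]=c_jA_j+im_jK_j,\qquad [w,A_j]=-c_jP_j,\qquad [w,K_j]=im_jP_j ,$$
and therefore $\ad_w^2P_j=-(c_j^2+m_j^2)P_j$. As $c_j\neq0$, we obtain $m_j^2=s_j^2$.

It remains to find the sign. Differentiating the last identity gives $m_j\,\partial m_j/\partial t_j=2s_jc_j$. Since $\partial z/\partial t_j=J\widetilde{A_j}$, one also has
$$\frac C2\,\frac{\partial m_j}{\partial t_j}=\frac{\partial}{\partial t_j}B(m,A_j)=\omega_J(\widetilde{A_j},J\widetilde{A_j})>0 .$$
So $m_j$ has the sign of $s_j$, and $m_j=s_j$.
\end{proof}

\noindent
{\bf Proof of the Theorem.} Existence and parts (a), (b), (d) are contained in Proposition \ref{EXIST}. By Lemmas \ref{CIRCLE} and \ref{MUJ} and by equivariance, any two invariant adapted structures have the same moment maps. So their K\"ahler forms have the same contractions with the fields $\widetilde U$, for $U\in\g$. The identities
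$$\omega_I(J\,\cdot\,,\,\cdot\,)=\omega_I(\,\cdot\,,J\,\cdot\,),\qquad \omega_J(J\,\cdot\,,\,\cdot\,)=-\omega_J(\,\cdot\,,J\,\cdot\,)$$
then determine the contractions of $\omega_I$ and $\omega_J$ with the fields $J\widetilde U$. The fields $\widetilde U$ and $J\widetilde U$ span $T\Xi$, so the two structures have the same $\omega_I$ and $\omega_J$. These forms and $J$ determine $\gamma$, $I$ and $K$, which proves uniqueness.

Since $p$ is holomorphic, $-dd^c_I(\rho_0\circ p)=p^*\omega_0$. Thus part (c) follows from Proposition \ref{POTI} below. \qed

\section{A potential for $\omega_I$}
\label{OMEGAI}

\begin{prop}\label{POTI}
The function $\rho_I$ is well defined and smooth on $\Xi$, and $-dd^c_I\rho_I=\omega_I-p^*\omega_0$.
\end{prop}

\begin{proof}
Up to an additive constant, which we ignore,
$$f_I(x)=\cos x-1-\log\frac{1+\cos x}2=-\varphi(\cos x)\sin^2x,$$
where $\varphi(c):=\big(1-c+\log\frac{1+c}2\big)/(1-c^2)$ is holomorphic for ${\rm Re}\,c>-1$. The map $-\ad_p\circ\ad_u:\Xi\to{\rm End}(\g)$ is smooth and equivariant. On the slice its value is $0$ on $\k$ and $T$ on $\p$, so its spectrum always lies in $[0,\infty)$. Hence $B(\varphi(-\ad_p\circ\ad_u)v,v)$ is a smooth invariant function on $\Xi$. By (\ref{UV}) it equals $\frac C4\sum_j\varphi(c_j)s_j^2$ on the slice, so it is $\rho_I$.

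Consider the surjection $q:G\times\Omega\to\Xi$, $q(g,H)=\Ad_{ga}Z_0$. Let $\vartheta=g^{-1}dg$ be the Maurer--Cartan form of $G$, and define a $1$-form on $G\times\Omega$ by
$$\textstyle\beta:=\frac12\sum_j(c_j-1)B(K_j,\vartheta).$$
By the Maurer--Cartan equation, the pull-back of $\omega^\C$ to $G^\C$ under $h\mapsto\Ad_hZ_0$ is $-dB(Z_0,h^{-1}dh)$. For $h=ga$ one has $h^{-1}dh=\Ad_{a^{-1}}\vartheta+i\,dH$, whence $q^*\omega^\C=-dB(\Ad_aZ_0,\vartheta)$. For $h=g$ one gets $q^*p^*\omega_0=-dB(Z_0,\vartheta)$. Taking real parts and using (\ref{UV}), we obtain
$$q^*(\omega_I-p^*\omega_0)=-d\beta .$$
By Sard's theorem, the open set where $q$ is a submersion has dense image in $\Xi$. So it is enough to show that $q^*d^c_I\rho_I=\beta$ on this set. By invariance we may work at a point $(e,H)$ of it, with image $z$.

Let $U\in\g$ and $\dot H=\sum_j\dot t_jA_j\in\a$. Write $q_*(U,\dot H)=\widetilde Z_z$, with $Z=X+iY\in\p^\C$. Then $U+i\dot H-Z$ lies in the isotropy algebra $\Ad_a\k^\C$ of $z$, so it is orthogonal to $\Ad_aA_j$ and to $\Ad_aP_j$. By (\ref{ADA}), the imaginary parts of these two conditions read
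\begin{equation}\label{TWO}
B(Y,A_j)=C\,\dot t_j,\qquad c_jB(Y,P_j)=s_jB(U,K_j).
\end{equation}
The first one gives
$$\textstyle d\rho_I(\widetilde Z_z)=-\frac12\sum_jf_I'(2t_j)B(Y,A_j),$$
and this holds for every $Z\in\p^\C$, because $q_*$ is onto. Now $I$ replaces $Y$ by $-I_0Y$, and $B(I_0Y,A_j)=B(Y,P_j)$. By the second identity in (\ref{TWO}),
$$\textstyle d^c_I\rho_I(\widetilde Z_z)=\frac12\sum_jf_I'(2t_j)B(Y,P_j)=\frac12\sum_jf_I'(2t_j)\tan(2t_j)B(U,K_j).$$
By the equation defining $f_I$, the right-hand side is $\beta(U,\dot H)$.
\end{proof}

\end{document}
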